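\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Supp}{\mathcal{S}}
\newcommand{\NCSym}{\operatorname{NCSym}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[All equalities of skew Schur functions in NCSym]{All equalities of skew Schur functions in noncommuting variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2024, Jin and van Willigenburg determined when two skew Schur functions in noncommuting variables are equal, provided that their diagrams are connected and distinct.

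We remove both hypotheses and classify all equalities $s_{(\delta,\D)}=s_{(\tau,\T)}$. We also prove that, in every degree, equality follows as soon as the two functions are proportional in just three variables. This rests on a linear independence theorem for which three variables are best possible. For ribbons we show that two variables are enough.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Deciding which skew diagrams have the same classical skew Schur function is an old problem. It is solved for ribbons \cite{btw}, while in general there are necessary conditions, sufficient conditions and a conjectured answer \cite{mw,rsw}. In the algebra $\NCSym$ of symmetric functions in noncommuting variables \cite{rs}, Aliniaeifard, Li and van Willigenburg \cite{alw} attached a skew Schur function $s_{(\delta,\D)}$ to each skew diagram $\D$ of size $n$ and each $\delta\in S_n$. (A different family of Schur functions in $\NCSym$, not considered here, is due to Cho and Jin \cite{cj}.) Jin and van Willigenburg \cite{jw} then classified the equalities $s_{(\delta,\D)}=s_{(\tau,\T)}$ in which $\D$ and $\T$ are connected and $\D\neq\T$: they all come from rotating a ribbon. They also indicate, by appeal to the commutative case, that disconnected diagrams reduce to connected ones. Two diagrams may share a component, however, so a full answer needs the excluded case $\D=\T$.

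In this paper we treat all diagrams, and we weaken the hypothesis of equality in two ways. Number the boxes of each diagram row by row from the top, so that $\sigma\in S_n$ is a bijection from the boxes of $\D$ to those of $\T$. If $\sigma$ maps a connected component $\D_p$ onto a connected component $\T_q$, then renumbering both from $1$ gives a permutation $\sigma_p$. We write $\alpha(\D_p)$ for the composition of row lengths, and $\kappa(\D_p)$ for an explicit refinement of it given in Definition~\ref{D:cuts}.

\begin{main}
Let $\D$ and $\T$ be any skew diagrams of size $n$, let $\delta,\tau\in S_n$, and put $\sigma=\tau^{-1}\delta$. The following are equivalent.
\begin{enumerate}
\item[(a)] $s_{(\delta,\D)}=s_{(\tau,\T)}$.
\item[(b)] The same functions $h_\pi$ occur in the $h$-expansions of $s_{(\delta,\D)}$ and $s_{(\tau,\T)}$.
\item[(c)] The functions $s_{(\delta,\D)}$ and $s_{(\tau,\T)}$ are proportional after setting $x_4=x_5=\cdots=0$.
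\item[(d)] The permutation $\sigma$ maps each component $\D_p$ of $\D$ onto a component $\T_q$ of $\T$, and for each $p$ either
\begin{enumerate}
\item[(I)] $\T_q=\D_p$ and $\sigma_p$ preserves each block of $[\kappa(\D_p)]$, or
\item[(II)] $\D_p$ is a ribbon, $\T_q=\D_p^*$, and $\overline{\sigma_p}:j\mapsto|\D_p|+1-\sigma_p(j)$ preserves each block of $[\alpha(\D_p)]$.
\end{enumerate}
\end{enumerate}
\end{main}

The theorem of \cite{jw} is the equivalence of (a) and (d) for connected $\D\ne\T$. Condition (c) has no commutative counterpart: no fixed number of commuting variables distinguishes skew Schur functions, since $s_{(1^n)}$ and $s_{(2,1^{n-2})}$ both vanish in $n-2$ variables.

Section~\ref{S:background} fixes notation and describes the terms of the Jacobi--Trudi determinant. Section~\ref{S:proof} proves the Main Theorem, with condition (c) handled by the linear independence result Theorem~\ref{T:three}. In Section~\ref{S:two} we show that Theorem~\ref{T:three} fails in two variables, but that two variables still decide equality for ribbons. Whether they do so for all diagrams is left open.

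\section{Background}\label{S:background}

Our notation mostly follows \cite{alw,jw}.

\subsection{Compositions, diagrams and set partitions}
Let $\alpha=(\alpha_1,\dots,\alpha_\ell)$ be a composition of $n$. We write $\ell(\alpha)=\ell$, $\alpha!=\alpha_1!\cdots\alpha_\ell!$ and $\alpha^*=(\alpha_\ell,\dots,\alpha_1)$, and $\beta\succcurlyeq\alpha$ means that $\beta$ arises by summing runs of adjacent parts of $\alpha$.

Skew diagrams $\D=\lambda/\mu$ are drawn with the first row on top and are taken up to translation. The \emph{overlap} of two consecutive rows is the number of columns they share. Splitting a diagram wherever the overlap is $0$, and discarding empty rows, gives its \emph{components}, which we list from top to bottom. A diagram with one component is \emph{connected}, and it is determined by its row lengths $\alpha(\D)$ and its overlaps. It is a \emph{ribbon} if all its overlaps equal $1$. The rotation of $\D$ by $180^\circ$ is denoted by $\D^*$.

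Let $[n]=\{1,\dots,n\}$. A set partition of a linearly ordered set is an \emph{interval partition} if all its blocks are intervals. The interval partition of $[n]$ whose block sizes are $\alpha_1,\dots,\alpha_\ell$ from left to right is denoted by $[\alpha]$. For set partitions $\pi$ of $[n]$ and $\rho$ of $[m]$, the set partition $\pi\mid\rho$ of $[n+m]$ consists of the blocks of $\pi$ and the blocks of $\rho$ shifted by $n$. We write $\pi-i$ for the set partition obtained by deleting the element $i$.

\subsection{Symmetric functions in noncommuting variables}
For a set partition $\pi$ of $[n]$, the \emph{complete homogeneous symmetric function} in noncommuting variables $x_1,x_2,\dots$ is
\begin{equation}\label{E:h}
h_\pi=\sum_{\varepsilon}\ \sum_{u}x_{u_1}\cdots x_{u_n},
\end{equation}
where $\varepsilon\in S_n$ preserves each block of $\pi$, and $u$ runs over the sequences of positive integers that are constant on the cycles of $\varepsilon$. The $h_\pi$ form a basis of $\NCSym$ \cite{rs}. We have $h_\pi h_\rho=h_{\pi\mid\rho}$, and $S_n$ acts on places by $\delta\circ h_\pi=h_{\delta\pi}$. Put
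\[
H_\pi=h_\pi\Big/\prod_{B\in\pi}|B|!.
\]
For $m>0$ let $H_{[m]}$ be the function indexed by the single block $[m]$. Let $H_{[0]}=1$, and let $H_{[m]}=0$ for $m<0$.

Given $\D=\lambda/\mu$ with $\ell=\ell(\lambda)$, let $\A_{ij}=\lambda_i-\mu_j-i+j$. The \emph{skew Schur functions in $\NCSym$} \cite[Definitions 3.1 and 4.2]{alw} are
\[
s_{(\delta,\D)}=\delta\circ s_{[\D]},\qquad\text{where}\qquad s_{[\D]}=\sum_{w\in S_\ell}\sgn(w)\,H_{[\A_{1w(1)}]}\cdots H_{[\A_{\ell w(\ell)}]}.
\]
If $\D$ is a ribbon with row lengths $\alpha$, then by \cite[Corollary 6.4]{alw}
\begin{equation}\label{E:ribbon}
s_{[\D]}=\sum_{\beta\succcurlyeq\alpha}(-1)^{\ell(\alpha)-\ell(\beta)}H_{[\beta]}.
\end{equation}

\subsection{Terms of the Jacobi--Trudi determinant}
The numbers $\A_{ij}$ strictly decrease in $i$ and strictly increase in $j$. Call $w\in S_\ell$ \emph{admissible} if $\A_{iw(i)}\ge0$ for all $i$. In that case let $\pi_w$ be the interval partition of $[n]$ whose block sizes are the nonzero terms of $(\A_{1w(1)},\dots,\A_{\ell w(\ell)})$, and let $\Supp(\D)$ be the set of all $\pi_w$. The first part of the next lemma was observed in \cite{jw}.

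\begin{lemma}\label{L:terms}
Let $\D$ be a skew diagram.
\begin{enumerate}
\item Distinct admissible permutations $w$ give distinct $\pi_w$. Hence $h_\pi$ occurs in $s_{[\D]}$ if and only if $\pi\in\Supp(\D)$.
\item Let $w$ be admissible, with $i<i'$ and $w(i)>w(i')$. Then $\A_{iw(i')}>0$, and exchanging the values $w(i)$ and $w(i')$ gives an admissible permutation.
\end{enumerate}
\end{lemma}

\begin{proof}
For (2), both $\A_{iw(i')}$ and $\A_{i'w(i)}$ exceed $\A_{i'w(i')}\ge 0$. For (1), let admissible $v$ and $w$ first differ at $i$, with $v(i)<w(i)$. Then $v(i)=w(i')$ for some $i'>i$, so $0<\A_{iv(i)}<\A_{iw(i)}$ by (2). Thus $\pi_v\ne\pi_w$.
\end{proof}

\begin{lemma}\label{L:product}
If $\D$ has components $\D_1,\dots,\D_c$, then $s_{[\D]}=s_{[\D_1]}\cdots s_{[\D_c]}$. Hence $\Supp(\D)$ consists of all $\pi_1\mid\cdots\mid\pi_c$ with $\pi_p\in\Supp(\D_p)$.
\end{lemma}

\begin{proof}
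If rows $i$ and $i+1$ have overlap $0$, then $\lambda_{i+1}\le\mu_i$, so $\A_{jk}<0$ whenever $k\le i<j$. Every admissible $w$ therefore preserves $[i]$, and the sum defining $s_{[\D]}$ factors. An empty row contributes $H_{[0]}=1$, and the numbers $\A_{jk}$ within a component depend only on its shape.
\end{proof}

From now on a connected diagram $\D$ is written without empty rows. Let $R_1,\dots,R_\ell$ be the blocks of $[\alpha]$, where $\alpha=\alpha(\D)$; we call them \emph{rows} too. We have $\A_{ii}=\alpha_i$, and rows $i$ and $i+1$ have overlap $\A_{i+1,i}+1$. So the identity and the transpositions $(i,i+1)$ are admissible. The identity gives $[\alpha]$, and we put $\gamma_i=\pi_{(i,i+1)}$. Since
\begin{equation}\label{E:exchange}
\A_{i,i+1}+\A_{i+1,i}=\alpha_i+\alpha_{i+1}\qquad\text{and}\qquad 0\le\A_{i+1,i}<\alpha_{i+1},
\end{equation}
$\gamma_i$ is obtained from $[\alpha]$ by moving all but the last $\A_{i+1,i}$ elements of $R_{i+1}$ into $R_i$, and at least one element moves. Part (1) of the next lemma is a variant of \cite[Proposition 6.2]{rsw}.

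\begin{lemma}\label{L:rows}
Let $\D$ be connected.
\begin{enumerate}
\item The sum of the squares of the block sizes is minimized over $\Supp(\D)$ only by $[\alpha]$.
\item If $R_1,\dots,R_{i-1}$ are blocks of $\pi\in\Supp(\D)$, then the next block of $\pi$ has size $\A_{ij}$ for some $j\ge i$. In particular it contains $R_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequences $(\lambda_i-i)$ and $(\mu_j-j)$ strictly decrease. By the rearrangement inequality, $\sum_i\A_{iw(i)}^2$ is least only when $w$ is the identity, which gives (1). If $w$ fixes $1,\dots,k-1$, then $w(k)\ge k$. So the $k$th block of $\pi_w$ has size $\A_{kw(k)}\ge\alpha_k$, with equality only if $w(k)=k$. Induction on $k$ gives (2).
\end{proof}

\begin{definition}\label{D:cuts}
A \emph{cut} of a connected diagram $\D$ is a number $\A_{1w(1)}+\dots+\A_{kw(k)}$ with $w$ admissible and $1\le k\le\ell$. We let $\kappa(\D)$ be the composition of $n$ whose partial sums are the cuts of $\D$.
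\end{definition}

Thus $[\kappa(\D)]$ is the coarsest common refinement of the members of $\Supp(\D)$. Note that the sum in the definition depends only on the set $\{w(1),\dots,w(k)\}$.

\begin{example}\label{EX:square}
For $\D=(2,2)$ we have $s_{[\D]}=H_{12/34}-H_{123/4}$. The cuts are $2,3,4$, and $\kappa(\D)=(2,1,1)$.
\end{example}

\begin{lemma}\label{L:kappa}
If $\D$ is a ribbon, then $\kappa(\D)=\alpha(\D)$. If $\D=\lambda$ is a partition, then its cuts are the integers $t$ such that, for some $1\le k\le\ell(\lambda)$,
\[
\lambda_1+\dots+\lambda_k\ \le\ t\ \le\ \lambda_1+\dots+\lambda_k+\sum_{i>k}\min(k,\lambda_i).
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{E:ribbon}. For the second, fix $k$. By Lemma~\ref{L:terms}(2) we need only consider those $w$ that increase on $[k]$ and on its complement. Setting $\nu_i=k+i-w(k+i)$ matches these $w$ with the partitions $\nu$ having at most $\ell-k$ parts, each at most $k$. We have $\A_{iw(i)}\ge\lambda_i$ for $i\le k$, and $\A_{k+i,w(k+i)}=\lambda_{k+i}-\nu_i$. So $w$ is admissible exactly when $\nu_i\le\lambda_{k+i}$ for all $i$. The resulting cut is $\lambda_1+\dots+\lambda_k+|\nu|$, and this takes every value in the stated range.
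\end{proof}

\section{Proof of our main result}\label{S:proof}

We first treat connected diagrams, then prove the linear independence theorem, and finally combine the two.

\subsection{Connected diagrams}
The idea of following the terms $[\alpha]$ and $\gamma_i$, which splits the proof below into two cases, comes from \cite{jw}. Here we may use only the set $\Supp(\D)$, and we must also determine $\sigma$ when $\D=\T$.

\begin{proposition}\label{P:connected}
Let $\D$ and $\T$ be connected of size $n$, and let $\sigma\in S_n$. If $\sigma\Supp(\D)=\Supp(\T)$, then either
\begin{enumerate}
\item[(I)] $\T=\D$ and $\sigma$ preserves each block of $[\kappa(\D)]$, or
\item[(II)] $\D$ is a ribbon, $\T=\D^*$, and $\overline\sigma$ preserves each block of $[\alpha(\D)]$.
\end{enumerate}
Conversely, each of \textup{(I)} and \textup{(II)} implies that $\sigma\circ s_{[\D]}=s_{[\T]}$.
\end{proposition}

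\begin{proof}
We start with the converse. Under (I), $\sigma$ fixes every member of $\Supp(\D)$. Under (II), $\sigma[\beta]=[\beta^*]$ for all $\beta\succcurlyeq\alpha(\D)$, and \eqref{E:ribbon} applies.

Now suppose that $\sigma\Supp(\D)=\Supp(\T)$. By Lemma~\ref{L:rows}(1), $\sigma$ maps the rows $R_1,\dots,R_\ell$ of $\D$ onto the rows $R'_1,\dots,R'_\ell$ of $\T$ in some order. The interval partition $\sigma\gamma_i$ has a block that lies in $\sigma R_i\cup\sigma R_{i+1}$ and meets both sets, so these two rows of $\T$ are consecutive. Hence $\sigma$ either reverses or keeps the order of the rows.

Suppose first that $\sigma R_i=R'_{\ell+1-i}$ for all $i$. Then $R'_1,\dots,R'_{\ell-i-1}$ are blocks of $\sigma\gamma_i$. By Lemma~\ref{L:rows}(2) applied to $\T$, the row $R'_{\ell-i}=\sigma R_{i+1}$ lies in one block of $\sigma\gamma_i$. So $\gamma_i$ does not split $R_{i+1}$, which means that $\A_{i+1,i}=0$. Thus $\D$ is a ribbon, and by symmetry so is $\T$. Their row lengths are reversed, so $\T=\D^*$ and (II) holds.

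Suppose next that $\sigma R_i=R'_i$ for all $i$, so that $R_i=R_i'$. Consider the members of $\Supp(\D)$ that have $R_1,\dots,R_{i-1}$ as blocks, but not $R_i$. By Lemma~\ref{L:rows}(2), the block containing $R_i$ in such a member has size at least $\A_{i,i+1}$, and $\gamma_i$ attains this bound. This description is respected by $\sigma$, so $\D$ and $\T$ have the same numbers $\A_{i,i+1}$. By \eqref{E:exchange} they have the same overlaps, and so $\T=\D$.

It remains to show that $\sigma$ preserves the set $[t]$ for every cut $t=\A_{1w(1)}+\dots+\A_{kw(k)}$. We use induction on $t$. If $w$ preserves $[k]$, then $[t]=R_1\cup\dots\cup R_k$ and we are done. Otherwise, by Lemma~\ref{L:terms}(2) we may assume that $w(1)<\dots<w(k)$. Then $w(k)>k$, and $w(i')\le k$ for some $i'>k$. Put
\[
t_0=t-\A_{kw(k)}\qquad\text{and}\qquad t_1=t_0+\A_{kw(i')}.
\]
Here $t_0$ is zero or a cut. By Lemma~\ref{L:terms}(2), $t_1$ is a cut and $t_0<t_1<t$. By induction, $\sigma$ preserves $[t_0]$ and $[t_1]$. Now $B=[t]\setminus[t_0]$ is a block of $\pi_w$, so $\sigma B$ is an interval of size $|B|$. It avoids $[t_0]$ and contains the nonempty set $[t_1]\setminus[t_0]$. Hence $\sigma B=B$, so $\sigma$ preserves $[t]$, and (I) holds.
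\end{proof}

\subsection{Three variables}
The set partitions occurring in $s_{(\delta,\D)}$ are interval partitions for the order $\delta(1),\dots,\delta(n)$. Comparing two skew Schur functions therefore involves two linear orders.

\begin{theorem}\label{T:three}
Take any two linear orders on $[n]$. The polynomials $h_\pi(x_1,x_2,x_3)$, where $\pi$ is an interval partition for at least one of the two orders, are linearly independent.
\end{theorem}

We first change coordinates. A \emph{labelling} of a finite set $X$ is a map $g:X\to\mathbb Z/3\mathbb Z$. For $B\subseteq X$ and a set partition $\pi$ of $X$, define
\[
M_B(g)=\frac{1}{3\cdot4\cdots(|B|+2)}\sum_\varepsilon 3^{\operatorname{cyc}(\varepsilon)}\qquad\text{and}\qquad M_\pi(g)=\prod_{B\in\pi}M_B(g).
\]
The sum is over the permutations $\varepsilon$ of $B$ in which the labels on every cycle add up to $0$, and $\operatorname{cyc}(\varepsilon)$ is the number of cycles.

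\begin{lemma}\label{L:M}
The functions $M_\pi$ have the following properties.
\begin{enumerate}
\item $M_\pi(g)>0$ if the labels on every block of $\pi$ add up to $0$, and $M_\pi(g)=0$ otherwise.
\item Exchanging two labels within a block of $\pi$ does not change $M_\pi(g)$.
\item If $g_i=0$, then $M_\pi(g)=M_{\pi-i}(g)$.
\item If $X=[n]$ and the $M_\pi$ are linearly independent for some family of set partitions $\pi$, then so are the corresponding $h_\pi(x_1,x_2,x_3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are immediate from the definition. For (3), let $i\in B$. A permutation of $B$ arises from a permutation of $B\setminus\{i\}$ either by adding $i$ as a fixed point, which multiplies the weight by $3$, or by inserting $i$ into a cycle in one of $|B|-1$ ways. The sum is therefore multiplied by $|B|+2$, as is the denominator.

For (4), let $\omega=e^{2\pi\sqrt{-1}/3}$ and apply the linear map $x_{u_1}\cdots x_{u_n}\mapsto\omega^{g_1u_1+\dots+g_nu_n}$ to \eqref{E:h} in three variables. A cycle of $\varepsilon$ contributes a factor $3$ if its labels add up to $0$, and a factor $0$ otherwise. So $h_\pi(x_1,x_2,x_3)$ is sent to $M_\pi(g)$ times a positive constant that does not depend on $g$.
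\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:three}]
Let $X$ be a finite set with linear orders $<_1$ and $<_2$, and let $\I_1$ and $\I_2$ be their sets of interval partitions. By Lemma~\ref{L:M}(4), it is enough to show that the $M_\pi$ with $\pi\in\I_1\cup\I_2$ are linearly independent. We use induction on $|X|$, the case $|X|\le1$ being clear. Suppose that there is a nontrivial relation
\begin{equation}\label{E:relation}
\sum_{\pi\in\I_1\cup\I_2}c_\pi M_\pi=0.
\end{equation}
Call $\pi$ \emph{present} if $c_\pi\ne0$, and \emph{full} if it has no singleton block. By Lemma~\ref{L:M}(1), only full partitions contribute to \eqref{E:relation} at a labelling with no zero label.

Setting $g_i=0$ gives $\sum c_\pi M_{\pi-i}=0$. Each $\pi-i$ is an interval partition for one of the induced orders, so by induction these terms cancel formally. This proves the first of the following two facts.
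\begin{enumerate}
\item[(P1)] For every present $\pi$ and every $i\in X$, there is a present $\pi'\ne\pi$ with $\pi'-i=\pi-i$. We call it an \emph{$i$-partner} of $\pi$.
\item[(P2)] Every present partition can be turned into a full present partition by merging blocks.
\end{enumerate}
For (P2), if $\{i\}$ is a block of $\pi$, then an $i$-partner of $\pi$ merges $\{i\}$ with another block, and we repeat.

Let $a<_1b$ be the first two elements of $X$ in the order $<_1$. A member of $\I_1$ that separates $a$ from $b$ has $\{a\}$ as a block.

\smallskip
\emph{Step 1: no full present partition separates $a$ from $b$.}
Suppose that $\pi$ does. Then $\pi\notin\I_1$, so $\pi\in\I_2$. Call $i$ \emph{inner} if it is neither first nor last in its block of $\pi$ in the order $<_2$.

Let $i$ be inner, and let $\pi'$ be an $i$-partner of $\pi$. The two $<_2$-neighbours of $i$ share a block of $\pi'$, and this block omits $i$ because $\pi'\neq\pi$. So $\pi'\notin\I_2$, and hence $\pi'\in\I_1$. Thus $\pi-i=\pi'-i$ is a full interval partition for $<_1$, and the first two elements of $X\setminus\{i\}$ in that order share a block of $\pi$. This forces $i\in\{a,b\}$. Moreover, if $c$ is the third element of $X$ in $<_1$, then $c$ shares a block with $b$ when $i=a$, and with $a$ when $i=b$. In particular $a$ and $b$ are not both inner. So $\pi$ is of one of three types:
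\begin{itemize}
\item all its blocks are pairs;
\item it has one triple, with middle element $a$, and its other blocks are pairs, one of them $\{b,c\}$;
\item it has one triple, with middle element $b$, and its other blocks are pairs, one of them $\{a,c\}$.
\end{itemize}
Each type contains at most one member of $\I_2$, and the first type occurs only for even $|X|$, the others only for odd $|X|$.

The last two types cannot both occur. If they did, then $a$ and $b$ would both be in even places of $<_2$. Reversing $<_2$ if necessary, assume that $a<_2b$. In the second type the pairs after the triple start in even places, so $c$ directly follows $b$. In the third type the pairs before the triple end in even places, so $c$ directly precedes $a$. This is impossible. Hence $\pi$ is the only full present partition that separates $a$ from $b$.

Label each pair of $\pi$ by $1$ and $-1$, and the triple, if any, by three equal nonzero labels. Changing signs on whole blocks, we may assume that $g_a=1$ and $g_b=-1$. Let $g'$ be obtained by exchanging these two labels. By Lemma~\ref{L:M}(1) we have $M_\pi(g)>0=M_\pi(g')$. By Lemma~\ref{L:M}(2), every other full present partition takes the same value at $g$ and $g'$. Subtracting the two evaluations of \eqref{E:relation} gives $c_\pi=0$, a contradiction.

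\smallskip
\emph{Step 2: every full present partition has $\{a,b\}$ as a block.}
Let $\mathcal G$ be the set of full present partitions in which the block containing $a$ and $b$ has further elements, and suppose that $\mathcal G$ is nonempty. If $\rho\in\mathcal G$, then a $b$-partner of $\rho$ separates $a$ from $b$ and does not have $\{a\}$ as a block, so it lies in $\I_2$. Hence $\rho-b$ is a full interval partition for $<_2$.

Choose $\pi\in\mathcal G$ with as few blocks as possible. Define a labelling $e$ of $X\setminus\{b\}$ by requiring that, along each block of $\pi-b$ in the order $<_2$, the partial sums alternate $1,-1,1,\dots$ until the last one, which is $0$. No label is zero, since all blocks have at least two elements. Let $g$ agree with $e$ except that $g_a=g_b=-e_a$. Then $g$ has no zero label, and $g_a+g_b=e_a\ne0$.

By Step 1 and Lemma~\ref{L:M}(1), only members of $\mathcal G$ contribute to \eqref{E:relation} at $g$. A member $\rho$ contributes exactly when $e$ adds up to $0$ on each block of $\rho-b$, that is, when these blocks are unions of blocks of $\pi-b$. By the choice of $\pi$, this means that $\rho=\pi$. So $c_\pi=0$, a contradiction.

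\smallskip
\emph{Step 3: conclusion.}
By (P2) and Step 2, every present partition has $\{a,b\}$ as a block, or has both $\{a\}$ and $\{b\}$ as blocks, and the first kind occurs. Setting $g_a=1$ and $g_b=-1$ in \eqref{E:relation} kills the second kind. What remains is a nontrivial relation on $X\setminus\{a,b\}$, contrary to the induction hypothesis.
\end{proof}

\subsection{Arbitrary diagrams}
We can now assemble the pieces.

\begin{proof}[Proof of the Main Theorem]
Clearly (a) implies (c). Assume (c). By Theorem~\ref{T:three}, applied to the orders $\delta(1),\dots,\delta(n)$ and $\tau(1),\dots,\tau(n)$, both functions are nonzero in three variables and their $h$-expansions are proportional. This gives (b).

Assume (b), which by Lemma~\ref{L:terms}(1) says that $\sigma\Supp(\D)=\Supp(\T)$. By Lemma~\ref{L:product}, no block of a member of $\Supp(\D)$ meets two components. Within a component, the terms $[\alpha]$ and $\gamma_i$ link the boxes of each row and link consecutive rows. So the partition of the boxes into components is the finest common coarsening of the members of $\Supp(\D)$, and likewise for $\T$. Hence $\sigma$ maps each component $\D_p$ onto a component $\T_q$. Restricting to these components gives $\sigma_p\Supp(\D_p)=\Supp(\T_q)$, and Proposition~\ref{P:connected} yields (d).

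Finally assume (d). By Lemma~\ref{L:product}, $\sigma\circ s_{[\D]}$ is the product of the functions $\sigma_p\circ s_{[\D_p]}$, taken in the order of the corresponding components of $\T$. By Proposition~\ref{P:connected} this product is $s_{[\T]}$. Applying $\tau$ gives (a).
\end{proof}

\begin{example}
The diagram $\D=(4,3,2,2)/(2,2)$ has components $(2,1)$ and $(2,2)$, while $\T=(4,4,2,2)/(2,2,1)$ has components $(2,2)$ and $(2,1)^*$. By Example~\ref{EX:square}, we have $s_{(\delta,\D)}=s_{(\tau,\T)}$ exactly when $\tau^{-1}\delta$ sends $\{1,2\},\{3\},\{4,5\},\{6\},\{7\}$ to $\{6,7\},\{5\},\{1,2\},\{3\},\{4\}$ respectively.
\end{example}

Call two components \emph{similar} if they are equal, or if they are ribbons that are rotations of each other.

\begin{corollary}
Let $\D$ have size $n$ and components $\D_1,\dots,\D_c$, which fall into similarity classes of sizes $m_1,\dots,m_k$. Suppose that exactly $e$ of them are ribbons with at least two rows that equal their own rotation. Then the number of distinct functions $s_{(\delta,\D)}$ with $\delta\in S_n$ is
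\[
\frac{n!}{2^e\,m_1!\cdots m_k!\,\kappa(\D_1)!\cdots\kappa(\D_c)!}.
\]
\end{corollary}

\begin{proof}
We count the stabilizer of $s_{[\D]}$ using (d). Its elements permute similar components in any way. Once the image of $\D_p$ is chosen, there are $\kappa(\D_p)!$ choices for $\sigma_p$, by Lemma~\ref{L:kappa} in case (II). The exceptions are the $e$ components for which (I) and (II) are both possible and give different permutations, and for these there are twice as many choices.
\end{proof}

\section{Two variables}\label{S:two}

Bergeron, Reutenauer, Rosas and Zabrocki \cite{brrz} showed that $\NCSym$ in two variables is isomorphic to the algebra of noncommutative symmetric functions, whose degree $n$ part has dimension $2^{n-1}$. This is the number of interval partitions for a single order, so there is no room for a second one. Explicitly, in two variables
\[
3H_{123}+3H_{1/2/3}=2H_{12/3}+2H_{1/23}+2H_{13/2},
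\]
and each of these five set partitions is an interval partition for the order $1,2,3$ or the order $1,3,2$. Thus three cannot be replaced by two in Theorem~\ref{T:three}.

For ribbons we can nevertheless do better by using the actual coefficients. The next result is optimal in the number of variables, since by \eqref{E:ribbon} every ribbon with more than one row gives $0$ in one variable.

\begin{proposition}\label{P:two}
Let $\D$ and $\T$ be ribbons. Suppose that every monomial in $x_1$ and $x_2$ that contains $x_2$ at most twice has the same coefficient in $s_{(\delta,\D)}$ as in $s_{(\tau,\T)}$. Then $s_{(\delta,\D)}=s_{(\tau,\T)}$.
\end{proposition}

\begin{proof}
Let $\alpha=\alpha(\D)$ have $\ell$ parts, and put $t_q=\alpha_1+\dots+\alpha_q$. In this proof $R_1,\dots,R_\ell$ denote the images under $\delta$ of the blocks of $[\alpha]$. By \eqref{E:ribbon} this list determines $s_{(\delta,\D)}$, and reversing the list does not change the function. So it suffices to recover the list, up to reversal, from the given coefficients.

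For $U\subseteq[n]$, let $G(U)$ be $(-1)^{\ell-1}$ times the coefficient of the monomial with $x_2$ in the places $U$ and $x_1$ elsewhere. By \eqref{E:h} and \eqref{E:ribbon},
\[
G(U)=\sum_\pi(-1)^{\ell(\pi)-1}\prod_{B\in\pi}\binom{|B|}{|B\cap U|}^{-1},
\]
where $\pi$ is obtained by merging consecutive rows and has $\ell(\pi)$ blocks. Fix the blocks that meet $U$. The remaining rows form runs, and the signed sum over the ways of merging a run of two or more rows is zero. So we may restrict to the terms in which each run is a single row.

In particular, $G(\emptyset)\ne0$ exactly when $\ell=1$. Now let $\ell\ge2$, and call $R_2\cup\dots\cup R_{\ell-1}$ the \emph{middle}. Then
\begin{equation}\label{E:one}
G(\{i\})=\begin{cases}
\frac1n-\frac1{n-\alpha_\ell}<0&\text{if $i\in R_1$,}\\[3pt]
\frac1n-\frac1{n-\alpha_1}<0&\text{if $i\in R_\ell$,}\\[3pt]
\frac1n-\frac1{n-\alpha_1}-\frac1{n-\alpha_\ell}+\frac1{n-\alpha_1-\alpha_\ell}>0&\text{if $i$ is in the middle.}
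\end{cases}
\end{equation}
So $\ell=2$ exactly when these values all have the same sign.

Next take distinct $i\in R_1$ and $j\in R_r$. For $r\ge2$ put
\[
\Gamma_r(m)=\binom m2^{-1}-\frac1{t_1(m-t_1)}+\sum_{q=2}^{r-1}\Bigl(\frac1{t_{q-1}}-\frac1{t_q}\Bigr)\frac1{m-t_q}.
\]
The block of $j$ ends with $R_\ell$ or $R_{\ell-1}$. Either it contains $i$, or it starts with some $R_{q+1}$, and then the block of $i$ ends with $R_q$ or $R_{q-1}$. Summing these contributions gives
\[
G(\{i,j\})=\begin{cases}
\binom n2^{-1}-\binom{t_{\ell-1}}2^{-1}&\text{if $r=1$,}\\[3pt]
\Gamma_r(n)-\Gamma_r(t_{\ell-1})&\text{if $1<r<\ell$,}\\[3pt]
\Gamma_\ell(n)&\text{if $r=\ell$.}
\end{cases}
\]
We draw two conclusions.
\begin{enumerate}
\item[(i)] $G(\{i,j\})$ strictly decreases in $r$ for $1<r<\ell$, since $n>t_{\ell-1}$.
\item[(ii)] If $\alpha_1=\alpha_\ell\ge2$, then the values for $r=1$ and $r=\ell$ differ.
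\end{enumerate}
For (ii), put $m=n-t_1=t_{\ell-1}$. Using $n-t_q\le m$ and telescoping, we get
\[
\Gamma_\ell(n)\ge\binom n2^{-1}-\frac1{m^2}>\binom n2^{-1}-\binom m2^{-1}.
\]

Suppose that the parity of $\ell$, and hence $G$, is known. Then \eqref{E:one} gives the set $R_1\cup R_\ell$. Pick $i$ in this set; after a reversal we may assume that $i\in R_1$. The value $G(\{i\})$ gives $\alpha_\ell$, and hence $\alpha_1$. We can then tell $R_1$ from $R_\ell$: by \eqref{E:one} if $\alpha_1\ne\alpha_\ell$, by (ii) if $\alpha_1=\alpha_\ell\ge2$, and trivially if $\alpha_1=\alpha_\ell=1$. Finally (i) gives the middle rows in order.

It remains to rule out a second list $R'_1,\dots,R'_{\ell'}$ with the same coefficients and with $\ell'-\ell$ odd. The cases of one and two rows were recognized above, so $\ell,\ell'\ge3$. By \eqref{E:one}, the middle of each list is the union of the two end rows of the other. For $i\in R_1$, the function $j\mapsto G(\{i,j\})$ takes $\ell-2$ values on the middle by (i), but it is constant on each of $R'_1$ and $R'_{\ell'}$. So $\ell\le4$, and likewise $\ell'\le4$. Say $\ell=3$ and $\ell'=4$.

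By \eqref{E:one} for the second list, $G(\{i\})$ is constant on $R'_2\cup R'_3=R_1\cup R_3$, so $\alpha_1=\alpha_3$. By symmetry, $G(\{i,j\})$ is then constant for $i\in R_1\cup R_3$ and $j\in R_2$. But if $j\in R'_1\subseteq R_2$, then (i) for the second list shows that it takes two values as $i$ runs over $R'_2\cup R'_3$. This contradiction completes the proof.
\end{proof}

We have not been able to extend Proposition~\ref{P:two} to all skew diagrams. So the least number of variables that decides equality of skew Schur functions in $\NCSym$ in every degree is either two or three, and we do not know which.

\end{document}
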